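# Geodesic completeness and continuous extensions: spacelike geodesics, arbitrary signature and lightlike counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-Riemannian manifold which is timelike, spacelike or lightlike geodesically complete has no smooth extension. For extensions with a merely continuous indefinite metric, the statement was known only for timelike geodesics in Lorentzian signature (up to the sign of the metric), where it rests on the maximisation of proper time. We settle the remaining cases: (i) in any dimension and signature, spacelike completeness alone, or timelike completeness alone, implies $C^0$-inextendibility, with no causality or curvature assumption; (ii) the obstruction persists for discontinuous extensions, as long as the components of the metric stay within a fixed distance of the flat ones; (iii) in every indefinite signature there is a lightlike complete manifold which is $C^0$-extendible, although in the Lorentzian case lightlike completeness forbids a spacelike boundary. The proof of (i) and (ii) uses the $C^0$-rigidity of Hamiltonian flows in place of extremal curves.

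## 1. Introduction

The simplest way to prove that a spacetime cannot be enlarged is to look at its geodesics. In a smooth extension, geodesics of each causal character leave the original manifold at a finite value of the affine parameter. Thus any one of the three kinds of geodesic completeness implies inextendibility [1, proposition 6.16], and the argument is the same in every signature. It breaks down if the extended metric is only continuous, because there is then no geodesic equation at the boundary.

Continuous extensions are relevant to strong cosmic censorship. Their systematic study began with Sbierski [12], who proved that Minkowski and Schwarzschild spacetimes are $C^0$-inextendible and asked whether a (timelike) geodesically complete spacetime can be $C^0$-extendible. Timelike completeness was shown to be an obstruction by Galloway, Ling and Sbierski [4] for globally hyperbolic spacetimes, by Graf and Ling [5] for Lipschitz extensions, and finally by Minguzzi and Suhr [8] without either restriction. As far as we know, this last theorem is the best general result to date. Recent progress has concerned singular solutions, such as Kerr spacetime [6].

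The proofs in [4, 5, 8] use the fact that causal geodesics maximise length, so that they survive as maximisers when the metric is only continuous [10]. Minimisers play the same role in the Riemannian case. However, the spacelike geodesics of a spacetime of dimension at least three are not extrema of length, even locally. If there are at least two timelike and two spacelike directions, the same happens to the timelike geodesics, and there is no causal theory either. We know of no previous proof of $C^0$-inextendibility even for flat $\mathbb R^{2,2}$.

The purpose of this paper is to decide which parts of the classical criterion hold for continuous extensions. The answer is the same in all indefinite signatures: *timelike completeness and spacelike completeness are each sufficient for $C^0$-inextendibility, and lightlike completeness is not.*

The idea of the proof is the following. On a small scale around a boundary point, the metric is uniformly close to a flat one. This gives no control on an individual geodesic, since the Christoffel symbols may be arbitrarily large. It does give control on a suitable compact $(n+1)$-parameter family of geodesics, because the geodesic flow is Hamiltonian. If the flat flow carries this family across the boundary point, then no Hamiltonian flow with a uniformly close generator can make the whole family miss it.

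Section 2 fixes the conventions. Section 3 contains the Hamiltonian tools. Its first two results are variants of known facts of symplectic topology, proved here in the form we need, and they lead to a general criterion for incompleteness (proposition 3.2). In section 4 we obtain the main results (theorems 4.1 and 4.2) and apply them to some spacetimes which are timelike incomplete. Section 5 is devoted to lightlike geodesics: it contains the counterexamples (theorem 5.1) and the obstruction to spacelike boundaries (proposition 5.1).

## 2. Basic framework

Manifolds are smooth, Hausdorff, second countable and without boundary. By $(V,\mathbf g)$ we denote a semi-Riemannian manifold of dimension $n\ge2$ with smooth metric. The signature is $(k,l)$ if there are $k$ plus signs and $l$ minus signs, and $\boldsymbol\eta$ is the corresponding diagonal metric on $\mathbb R^n$. Lorentzian signature is $(1,n-1)$. A nonzero vector is timelike, lightlike or spacelike according as its square is positive, zero or negative. In coordinates, $|\cdot|$ and the dot are the Euclidean norm and scalar product.

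**Definition 2.1.** A *$C^0$-extension* of $(V,\mathbf g)$ is a smooth isometric embedding of $V$ onto a proper open subset of a connected $n$-manifold $X$ endowed with a continuous nondegenerate metric. If there is none, $(V,\mathbf g)$ is *$C^0$-inextendible*.

This is the definition of [12], with no restriction on the signature. We identify $V$ with its image. As $X$ is connected, the boundary $\partial V$ is not empty.

A *trajectory* of a possibly time-dependent function $H$ on a cotangent bundle is a solution of
$$\dot x=\partial_\xi H,\qquad \dot\xi=-\partial_xH .$$
The affinely parametrised geodesics of $\mathbf g$ are the projections of the trajectories of
$$H(x,\xi)=\tfrac12\,g^{ij}(x)\,\xi_i\xi_j, \tag{2.1}$$
and their causal character is given by the sign of $H$.

## 3. Uniformly small perturbations of Hamiltonian flows

### 3.1. An intersection lemma

Let $X$ be a manifold. Given $\varphi,\psi\in C_c^\infty(X)$, consider the compact set
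$$\Sigma(\varphi,\psi)=\{\,d(\varphi+\tau\psi)_x:\ x\in\operatorname{supp}\psi,\ \tau\in[0,1]\,\}\subset T^*X .$$
The next lemma expresses the $C^0$-continuity of the minimax values of generating functions, as developed by Viterbo [14]. Our proof uses a discrete action in the spirit of Chaperon [3], Moser's path method, and Chekanov's trick for passing from Euclidean space to a manifold (see [2]).

**Lemma 3.1.** *Let $K_s$, $s\in[0,1]$, be a smooth, compactly supported, time-dependent Hamiltonian on $T^*X$ with $|K|\le\delta$. If $\psi(q)>2\delta$, then some trajectory of $K$ starts in $\Sigma(\varphi,\psi)$ at $s=0$ and lies in $T_q^*X$ at $s=1$.*

*Proof.* Assume first that $X=\mathbb R^d$. Fix $N\in\mathbb N$ and put $h=1/N$. We take as variables $a=(a_1,\dots,a_N)$ and $\xi=(\xi_1,\dots,\xi_N)$ in $\mathbb R^{dN}$, and write $x_j=q-\sum_{i>j}a_i$. Thus $x_N=q$ and $a_j=x_j-x_{j-1}$. For $\tau\in[0,1]$ define
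$$A_\tau(a,\xi)=(\varphi+\tau\psi)(x_0)+\sum_{j=1}^N\big[\xi_j\cdot a_j-hK_{jh}(x_{j-1},\xi_j)\big].$$
With $\xi_0=d(\varphi+\tau\psi)_{x_0}$, the critical points of $A_\tau$ are the solutions of
$$x_j-x_{j-1}=h\,\partial_\xi K_{jh}(x_{j-1},\xi_j),\qquad
\xi_j-\xi_{j-1}=-h\,\partial_xK_{jh}(x_{j-1},\xi_j), \tag{3.1}$$
for $j=1,\dots,N$. We claim that, for some $\tau$, there is a critical point in the closed set $D=\{x_0\in\operatorname{supp}\psi\}$.

Suppose not. The gradient $\nabla A_\tau$ differs from $(\xi,a)$ by a term bounded uniformly in $\tau$, so its norm tends to infinity at infinity. Hence $|\nabla A_\tau|$ has a positive lower bound on $[0,1]\times D$. The time-dependent vector field
$$Y_\tau=-\psi(x_0)\,\frac{\nabla A_\tau}{|\nabla A_\tau|^2},$$
defined as zero outside $D$, is therefore smooth and bounded. Since $\partial_\tau A_\tau=\psi(x_0)$, the function $A_\tau$ is constant along its integral curves. So its flow from $\tau=0$ to $\tau=1$ is a diffeomorphism $\Psi$ with
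$$A_1\circ\Psi=A_0,\qquad \sup|\Psi-\mathrm{id}|<\infty. \tag{3.2}$$

For $\mu>0$, consider the complementary subspaces $E^\pm=\{\xi=\pm\mu a\}$. Let $L$ be a Lipschitz constant for $\varphi$ and $\varphi+\psi$. We have $|x_0-q|\le\sqrt N|a|$ and $L\sqrt N|a|-\mu|a|^2\le L^2N/4\mu$. Consequently,
$$A_0\le\varphi(q)+\delta+\frac{L^2N}{4\mu}\ \text{ on }E^-,\qquad
A_1\ge\varphi(q)+\psi(q)-\delta-\frac{L^2N}{4\mu}\ \text{ on }E^+ .$$
For large $\mu$, these bounds and (3.2) show that $\Psi(E^-)$ does not meet $E^+$. On the other hand, let $P$ be the projection onto $E^-$ along $E^+$. The map $e\mapsto e-P\Psi(e)$ of $E^-$ into itself is continuous and bounded, so it has a fixed point $e$ by Brouwer's theorem. Then $\Psi(e)\in E^+$, a contradiction which proves the claim.

For each $N$, interpolate linearly the points $(x_j,\xi_j)$ given by the claim, placed at the times $j/N$. These curves start in the compact set $\Sigma(\varphi,\psi)$, end over $q$, and are uniformly Lipschitz by (3.1). A subsequence converges uniformly. Summing (3.1) and passing to the limit, we find that the limit satisfies Hamilton's equations in integral form. This proves the lemma for $\mathbb R^d$.

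In general, embed $X$ as a closed submanifold of some $\mathbb R^d$, with a tubular neighbourhood $\pi:W\to X$. Take $\theta\in C_c^\infty(W)$, $0\le\theta\le1$, equal to one on the supports of $\varphi$ and $\psi$ and on the projection of the support of $K$. Put
$$\bar\varphi=\theta\,(\varphi\circ\pi),\qquad \bar\psi=\theta\,(\psi\circ\pi),\qquad
\bar K_s(y,\zeta)=\theta(y)\,K_s\big(\pi(y),\zeta|_{T_{\pi(y)}X}\big).$$
Then $|\bar K|\le\delta$, $|\partial_\zeta\bar K|\le C$ and $|\partial_y\bar K|\le C(1+|\zeta|)$. Hence the trajectories starting in $\Sigma(\bar\varphi,\bar\psi)$ remain in a compact set, and we may cut off $\bar K$ for large $|\zeta|$ without changing them. By the Euclidean case, one of them ends over $q$.

At points $y\in X$, the vector $\partial_\zeta\bar K$ is tangent to $X$. So the closed submanifold $T^*\mathbb R^d|_X$ is invariant, and our trajectory lies in it at all times. In local coordinates $(x,x')$ with $X=\{x'=0\}$ we have $\bar K_s(x,0,\xi,\xi')=K_s(x,\xi)$. Restricting the covectors to $TX$ therefore gives a trajectory of $K$. It starts in $\Sigma(\varphi,\psi)$, because $X\cap\operatorname{supp}\bar\psi\subset\operatorname{supp}\psi$. ∎

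### 3.2. Smallness along one family of trajectories

The geodesic Hamiltonian will be close to the flat one only in a bounded region of phase space, and we cannot prevent the true geodesics from leaving this region. It is therefore essential that closeness is needed only along the *unperturbed* trajectories. This phenomenon appears in the energy-capacity inequalities of Humilière, Leclercq and Seyfaddini [7]. The argument below is a version of Usher's explanation of it [13].

**Proposition 3.1.** *Let $G,G_0\in C_c^\infty(T^*X)$ have flows $F^s,F_0^s$, and let $\Sigma=\Sigma(\varphi,\psi)$, with $\psi(q)>0$. Assume that*
$$|G-G_0|<\tfrac12\psi(q)\quad\text{on}\quad \mathcal T=\bigcup_{0\le s\le1}F_0^{-s}(\Sigma).$$
*Then $F^1(F_0^{-1}(\Sigma))$ meets $T_q^*X$.*

*Proof.* The isotopy $\Theta_s=F^s\circ F_0^{-s}$ is generated by
$$K_s=G-G_0\circ F^{-s}=(G-G_0)\circ F^{-s},$$
where we have used that $G$ is constant along its own flow. Hence
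$$K_s\circ\Theta_s=(G-G_0)\circ F_0^{-s}.$$
As $\mathcal T$ is compact, there are $0<\delta'<\delta<\psi(q)/2$ such that $|K_s|<\delta'$ on $\Theta_s(\Sigma)$ for all $s\in[0,1]$.

Let $\beta:\mathbb R\to[-\delta,\delta]$ be smooth and equal to the identity on $[-\delta',\delta']$. The compactly supported Hamiltonian $\beta\circ K_s$ coincides with $K_s$ near $\Theta_s(\Sigma)$. So its trajectories starting in $\Sigma$ are still given by $\Theta_s$. By lemma 3.1 applied to $\beta\circ K$, the set $\Theta_1(\Sigma)$ meets $T_q^*X$. ∎

### 3.3. A criterion for incompleteness

**Proposition 3.2.** *Let $H_0=H_0(\xi)$ be a smooth function on $\mathbb R^n$. Fix $\xi_0\in\mathbb R^n$ and $\rho>0$, and put $v=\nabla H_0(\xi_0)$. There is $\delta>0$, depending only on these data, with the following property.*

*Let $V$ be an open subset of an $n$-manifold $X$ and let $H\in C^\infty(T^*V)$. Suppose that, in a chart of $X$ containing the closed ball $\{|x|\le|v|+2\rho\}$:*

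1. *the origin $q$ does not belong to $V$;*
2. *the closed ball $\{|x+v|\le2\rho\}$ is contained in $V$;*
3. *$|H(x,\xi)-H_0(\xi)|<\delta$ whenever $x\in V$, $|x|\le|v|+2\rho$ and $|\xi-\xi_0|\le\rho$.*

*Then some trajectory of $H$ with initial data $|x+v|\le2\rho$, $|\xi-\xi_0|\le\rho$ is not defined on the whole of $[0,1]$.*

*Proof.* Fix a smooth function $\psi$ supported in $\{|x|\le\rho\}$, with $\psi(0)>0$, and so small that
$$|d\psi|\le\rho,\qquad |\nabla H_0(\xi_0+\tau\,d\psi)-v|\le\rho\quad\text{for all }\tau\in[0,1].$$
Put $\delta=\psi(0)/2$. Choose $\varphi\in C_c^\infty(X)$ with $d\varphi=\xi_0$ on $\operatorname{supp}\psi$, and let $\Sigma=\Sigma(\varphi,\psi)$. The compact set
$$\mathcal T=\{(x-s\nabla H_0(\xi),\xi):\ (x,\xi)\in\Sigma,\ 0\le s\le1\}$$
is contained in $\{|x|\le|v|+2\rho,\ |\xi-\xi_0|\le\rho\}$. Take $G_0\in C_c^\infty(T^*X)$ equal to $H_0$ near $\mathcal T$. Then $\mathcal T$ is the set so denoted in proposition 3.1, and
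$$\Gamma:=F_0^{-1}(\Sigma)\subset\{|x+v|\le2\rho,\ |\xi-\xi_0|\le\rho\}\subset T^*V .$$

Assume that every trajectory of $H$ starting in $\Gamma$ is defined on $[0,1]$. Since $\Gamma$ is compact, these trajectories fill a compact set $\mathcal C\subset T^*V$, which need not lie over the chart. Take $\chi\in C_c^\infty(T^*V)$, $0\le\chi\le1$, equal to one near $\mathcal C$, and set
$$G=\chi H+(1-\chi)G_0\in C_c^\infty(T^*X).$$
The trajectories of $G$ and $H$ starting in $\Gamma$ coincide on $[0,1]$. Hence $F^1(\Gamma)\subset T^*V$.

But $G-G_0=\chi(H-G_0)$, so hypothesis 3 gives $|G-G_0|<\delta$ on $\mathcal T$. By proposition 3.1, $F^1(\Gamma)$ meets $T_q^*X$. This contradicts $q\notin V$. ∎

Notice that no convexity of $H$ and no bound on its derivatives have been used.

## 4. Timelike and spacelike completeness

### 4.1. General results

**Theorem 4.1.** *For each $n$ there is $\varepsilon>0$ with the following property. Let $(V,\mathbf g)$ have signature $(k,l)$, $k+l=n$, and suppose that $V$ is an open subset of a manifold $X$. Assume that some point $o\in\partial V$ has a coordinate neighbourhood $U$ such that*
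$$|g_{ij}-\eta_{ij}|<\varepsilon\quad\text{on }U\cap V. \tag{4.1}$$
*Then $(V,\mathbf g)$ has an incomplete timelike geodesic if $k\ge1$, and an incomplete spacelike geodesic if $l\ge1$.*

*Proof.* Changing the sign of the metric interchanges the two assertions, so it suffices to prove the first one for every signature with $k\ge1$. As there are finitely many signatures, we may let $\varepsilon$ depend on $(k,l)$.

We first fix the constants. The timelike vectors of $\boldsymbol\eta$ form a nonempty open set, which therefore contains a basis $v_1,\dots,v_n$ with $|v_i|=1$. There is $R\ge1$ such that
$$\max_i|v_i\cdot\nu|\ge1/R\quad\text{for every unit vector }\nu .$$
Let $H_0(\xi)=\frac12\eta^{ij}\xi_i\xi_j$. Choose $0<\rho<1/2$ so small that
$$\sqrt{R^2-1}+2\rho<R \tag{4.2}$$
and that $H_0$ is positive on the $2n$ closed balls of radius $\rho$ centred at the covectors $\pm\boldsymbol\eta v_i$. Let $\delta>0$ be smaller than the minimum of $H_0$ on these balls, and smaller than the $2n$ constants given by proposition 3.2 for $\xi_0=\pm\boldsymbol\eta v_i$. Finally, choose $\varepsilon$ so that (4.1) implies $|H-H_0|<\delta$ for $|\xi|\le2$, where $H$ is the Hamiltonian (2.1).

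Now take $p\in V$ so close to $o$ that $U$ contains the closed coordinate ball of centre $o$ and radius $4|p-o|$. Among the points of this ball which are not in $V$, let $q$ be one nearest to $p$. Put $r=|q-p|$ and $\nu=(q-p)/r$, so that $0<r\le|p-o|$. The open ball of centre $p$ and radius $r$ lies in $V$, and the closed ball of centre $q$ and radius $2r$ lies in $U$.

Replace the coordinates $x$ by $(R/r)(x-q)$ and the metric by $(R/r)^2\mathbf g$. This changes neither the values of the components $g_{ij}$ nor the geodesics. Now $q$ is the origin, the chart contains $\{|x|\le2\}$, and $V$ contains the open ball of centre $-R\nu$ and radius $R$.

Choose $v=\pm v_i$ with $v\cdot\nu\ge1/R$. Then
$$|-v+R\nu|^2=1-2R\,v\cdot\nu+R^2\le R^2-1 .$$
By (4.2), $V$ contains $\{|x+v|\le2\rho\}$. Thus proposition 3.2 applies with $\xi_0=\boldsymbol\eta v$ and yields a geodesic which is not defined on all of $[0,1]$. At its initial covector $H>H_0-\delta>0$, so it is timelike. ∎

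**Theorem 4.2.** *Let $(V,\mathbf g)$ be a semi-Riemannian manifold of any indefinite signature. If it is spacelike geodesically complete, or if it is timelike geodesically complete, then it is $C^0$-inextendible.*

*Proof.* Suppose that there is an extension, and pick $o\in\partial V$. Choose coordinates in which the extended metric equals $\boldsymbol\eta$ at $o$. By continuity, (4.1) holds in a neighbourhood of $o$. Theorem 4.1 then gives incomplete geodesics of both types. ∎

**Remark 4.1.** (i) The timelike Lorentzian case of theorem 4.2 is due to Minguzzi and Suhr [8]. By a change of sign, their result also covers spacelike completeness when $n=2$. The new cases are spacelike completeness for Lorentzian manifolds with $n\ge3$, and both types of completeness when $k,l\ge2$.

(ii) It is enough that $\mathbf g$ be of class $C^2$. In the proof of proposition 3.2, replace $G$ by a smooth, compactly supported function sufficiently $C^2$-close to it. Both $F^1(\Gamma)\subset T^*V$ and the strict inequality on $\mathcal T$ persist.

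(iii) The incomplete geodesics can be chosen to start arbitrarily close to $o$. We do not claim that they remain in $U$ or converge to a point of $\partial V$.

### 4.2. Applications

Semi-Riemannian symmetric spaces are geodesically complete [9, chapter 8]. Hence:

**Corollary 4.1.** *Every symmetric space of indefinite signature is $C^0$-inextendible. In particular, this holds for $\mathbb R^{k,l}$, $k,l\ge1$.*

In Lorentzian signature, theorem 4.2 reaches spacetimes which are singular in the usual sense, and to which the theorem of [8] on timelike completeness cannot be applied. The following models of a "big rip" need not have any symmetry. For warped products, the completeness of geodesics is analysed in [11].

**Corollary 4.2.** *Let $S$ be a compact manifold, and let $\mathbf g=dt^2-\mathbf h_t$ on $(-\infty,0)\times S$, where $\mathbf h_t$ is a smooth family of Riemannian metrics. Assume that:*

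1. *$\partial_t\mathbf h_t\ge2\kappa(t)\,\mathbf h_t$ for a continuous function $\kappa\ge0$ with $\int_{-1}^0\kappa=\infty$;*
2. *$\partial_t\mathbf h_t\le2|t|^{-1}\mathbf h_t$ for $t\le-1$.*

*Then the spacetime is timelike incomplete and $C^0$-inextendible.*

*Proof.* The $t$-lines are incomplete timelike geodesics. Let $(t(\lambda),x(\lambda))$, $\lambda\in[0,\lambda_*)$ with $\lambda_*<\infty$, be a unit spacelike geodesic. Put $P^2=\mathbf h_t(\dot x,\dot x)=1+\dot t^{\,2}$. The geodesic equation gives
$$\ddot t=-\tfrac12\,\partial_t\mathbf h_t(\dot x,\dot x)\le0,\qquad
\frac{d}{d\lambda}P^2=-\dot t\;\partial_t\mathbf h_t(\dot x,\dot x).$$

If $\dot t>0$ throughout, then $P\exp\int_{t(0)}^{t}\kappa$ is nonincreasing. As $P\ge1$, it follows that $t$ stays away from $0$ and that $P$ is bounded.

Otherwise, $\dot t\le0$ from some parameter on. Hypothesis 2 and the compactness of $S$ then give $|\dot t|\le P\le C(1+|t|)$. So $t$ again stays in a compact subinterval of $(-\infty,0)$ and $P$ is bounded.

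In both cases the geodesic extends beyond $\lambda_*$. The spacetime is therefore spacelike complete, and theorem 4.2 applies. ∎

## 5. Lightlike completeness

### 5.1. Counterexamples

If $v$ is lightlike, proposition 3.2 still produces an incomplete geodesic, but it does not determine its causal character. The next result shows that this is not a defect of the proof.

**Theorem 5.1.** *For all $k,l\ge1$ there is a continuous metric of signature $(k,l)$ on $\mathbb R^{k+l}$ whose restriction to $V=\mathbb R^{k+l}\setminus\{0\}$ is smooth and lightlike geodesically complete.*

*Proof.* We modify the flat metric so that the light rays aimed at the origin suffer an infinite redshift. Write points as $(y,z)\in\mathbb R^k\times\mathbb R^l$ and put
$$u=|y|+|z|,\qquad w=|y|-|z| .$$
Let $\chi$ be a smooth function supported in $[-\frac12,\frac12]$, with $0\le\chi\le1$ and $\chi=1$ near $0$. With $c=1/\max|\chi'|$, define
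$$\mathbf g=\boldsymbol\eta+b(u,w)\,du^2,\qquad
b(u,w)=c\,u\,\chi(u)\,\chi\!\left(\frac wu\right)\tanh\frac{w}{c\,u^2}.$$
The function $b$ vanishes near the points of $V$ where $y=0$ or $z=0$, so $\mathbf g$ is smooth on $V$. Since $du$ is lightlike for $\boldsymbol\eta$, adding a multiple of $du^2$ changes neither the determinant nor the signature. As $|b|\le cu$, the metric extends continuously to the origin with value $\boldsymbol\eta$. Moreover,
$$\partial_wb\ge-1,\qquad wb\ge0,\qquad \partial_wb(u,0)=1/u\ \text{ for small }u. \tag{5.1}$$

By rotational symmetry, $L_1=|y\wedge\dot y|$ and $L_2=|z\wedge\dot z|$ are constant along geodesics. Where $y,z\ne0$, polar coordinates give
$$\mathbf g=du\,dw+b\,du^2+|y|^2d\Omega_{k-1}^2-|z|^2d\Omega_{l-1}^2 ,$$
and the Euler–Lagrange equation for $w$ is
$$\ddot u=(\partial_wb)\,\dot u^2+\frac{L_1^2}{|y|^3}+\frac{L_2^2}{|z|^3}. \tag{5.2}$$
Hence, along every geodesic of $V$,
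$$\frac{d^2}{d\lambda^2}\,e^u\ \ge\ \frac{L_1^2+L_2^2}{u^3} \tag{5.3}$$
in the sense of distributions. Indeed, this follows from (5.1) and (5.2) where $y,z\neq0$. Near a parameter at which $y=0$, the geodesic is a straight line with $L_1=0$, the function $|y|$ is convex, and $|z|$ has second derivative $L_2^2/|z|^3$. The case $z=0$ is symmetric.

Suppose that $\gamma:[0,\lambda_*)\to V$ is an inextendible lightlike geodesic with $\lambda_*<\infty$. By (5.3), $e^u$ is convex along $\gamma$, so $u$ has a limit $u_*\in[0,\infty]$. We rule out each possibility.

*(a) $u_*=\infty$.* The geodesic is eventually an affinely parametrised straight line in the flat region $u>1/2$. Such a line cannot reach infinity at a finite parameter.

*(b) $0<u_*<\infty$.* Now $\gamma$ stays in a compact subset of $V$, where $|\ddot\gamma|\le C|\dot\gamma|^2$. If its Euclidean length were finite, Gronwall's lemma would bound $\dot\gamma$, and $\gamma$ would be extendible. So the length is infinite.

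Parametrised by Euclidean length, geodesics are the integral curves of a smooth vector field on the Euclidean unit sphere bundle. The $\omega$-limit set of the orbit of $\gamma$ is nonempty, compact and invariant. It provides a geodesic of infinite Euclidean length in the compact set $\{u=u_*\}$. Along this geodesic $\dot u=0$, so the term $b\dot u^2$ of the Lagrangian does not contribute to the Euler–Lagrange equations. The geodesic is thus a straight line, which is absurd.

*(c) $u_*=0$.* The convex function $e^u>1$ tends to $1$ at $\lambda_*$. Therefore its slopes are negative, and $u\le e^u-1\le C(\lambda_*-\lambda)$. If $L_1^2+L_2^2>0$, the right-hand side of (5.3) is not integrable near $\lambda_*$, which would force the slopes to become positive. Hence $L_1=L_2=0$.

Except at the isolated parameters where $y=0$ or $z=0$, the lightlike condition now reads $\dot u(\dot w+b\dot u)=0$. Since $\dot u<0$, we get from (5.1)
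$$\frac{d}{d\lambda}w^2=-2wb\,\dot u\ge0 .$$
But $|w|\le u\to0$, so $w\equiv0$. Then (5.1) and (5.2) give $\ddot u=\dot u^2/u$ near $\lambda_*$. This says that $\log u$ is an affine function of $\lambda$, and so $u$ cannot tend to zero at $\lambda_*$. ∎

By theorem 4.2, these examples are both timelike and spacelike incomplete.

### 5.2. Spacelike boundaries

In the previous construction, only a set of measure zero of light rays had to be redshifted. Liouville's theorem prevents the same mechanism from working at a spacelike boundary.

**Proposition 5.1.** *Consider a $C^0$-extension of a Lorentzian manifold $(V,\mathbf g)$, and coordinates $(t,x)\in\mathbb R\times\mathbb R^{m}$, $m=n-1$, in which the extended metric equals $\boldsymbol\eta$ at the origin. Let $f$ be a continuous function with $f(x)=o(|x|)$. Suppose that, near the origin, $V$ contains $\{t<f(x)\}$ and does not meet $\{t=f(x)\}$. Then $(V,\mathbf g)$ is lightlike incomplete.*

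*Proof.* Choose $a>0$ so small that the hypotheses hold on the box $|t|\le a$, $|x|\le6a$, and that on this box $|f|<a$, the form $dt$ is timelike, and lightlike vectors satisfy $|\dot x|\le2|\dot t|$. A lightlike geodesic which leaves $\{t=-a,\ |x|\le a\}$ with $\dot t>0$ cannot meet the graph of $f$. So it remains in $\{t<f(x),\ |x|\le5a\}$ as long as it exists.

Write the momentum of such a geodesic as $\xi-h(t,x,\xi)\,dt$, with $\xi\in\mathbb R^m\setminus\{0\}$, where $h$ is determined by the lightlike condition and is positively homogeneous of degree one in $\xi$. With $t$ as parameter, $(x,\xi)$ is a trajectory of $h$. The evolution therefore preserves the measure $dx\,d\xi$ and commutes with positive dilations of $\xi$. The bounds on the metric in the box also give $dt/d\lambda\ge c|\xi|$, for some $c>0$.

Let $Z=\{|x|\le a,\ |\xi|=1\}$ be the set of normalised initial data. Let $Z_t\subset Z$ consist of those whose geodesic reaches time $t$, and let $E_t:Z_t\to\mathbb R$ be the value of $|\xi|$ at that time. The set
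$$\{(x,r\xi):\ (x,\xi)\in Z_t,\ 0<r\le1/E_t(x,\xi)\}$$
has volume $m^{-1}\int_{Z_t}E_t^{-m}$. The evolution maps it injectively into $\{|x|\le5a,\ |\xi|\le1\}$. Hence $\int_{Z_t}E_t^{-m}$ is bounded independently of $t$, and by Hölder's inequality so is $\int_{Z_t}E_t^{-1}$.

If $\lambda_*$ denotes the future affine length of the geodesic, Tonelli's theorem gives
$$\int_Z\lambda_*\ \le\ \frac1c\int_{-a}^{a}\Big(\int_{Z_t}E_t^{-1}\Big)\,dt<\infty .$$
So almost all of these geodesics are incomplete. ∎

**Remark 5.1.** The Lorentzian examples of theorem 5.1 are not globally hyperbolic. We have not decided whether a globally hyperbolic, lightlike complete spacetime can be $C^0$-extendible. By proposition 5.1, such an extension could not take place across a spacelike hypersurface.
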